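# When Input Delay Does Not Limit Robust Tracking, with Application to Neuromuscular Electrical Stimulation

Claude

*Autonomous unpublished manuscript*

**Abstract**
We determine when a nonlinear system with input delay can track a reference with arbitrarily small sensitivity to disturbances and modelling errors. For analytic control-affine systems of constant Lie rank, this is possible if and only if the Lie algebra of the input vector fields contains a field with an exponentially stable zero. If it does, a bounded input achieves the objective for any delay, without measurements and without a model of the drift. If it does not, every causal controller obeys a lower bound that is linear in the delay for small delays. With two or more inputs, the condition holds generically near any given point. For neuromuscular electrical stimulation, we show that one muscle always leaves an error floor. Antagonistic muscles remove it, for any number of joints and any delay, using position samples only.

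**Keywords:** nonlinear systems, delay systems, almost disturbance decoupling, NMES models.

## 1. Introduction

A limb driven by neuromuscular electrical stimulation (NMES) responds with a delay, and its dynamics are poorly known. Karafyllis, Malisoff, de Queiroz and Krstic [1] overcame the delay. Their sampled-data predictor gives exponential tracking for any delay and respects the joint limits. It needs an exact model, and they left robustness to modelling errors as an open question.

The same difficulty runs through the subject. Predictors compensate long delays by solving the model [2,3], or by approximating its solution operator [4]. Robust NMES controllers give ultimate error bounds under conditions that involve the delay [5,6]. Prescribed performance control has been extended to delayed systems in [7,8], but the recent result [8] needs small delays and enlarges the error envelope by a delay-dependent term.

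These restrictions look unavoidable, because a controller with delay $\tau$ cannot react to a disturbance for $\tau$ time units. For $\dot x=ax+u(t-\tau)+d$ with $a>0$, the disturbance gain is at least $(e^{a\tau}-1)/a$. This suggests that almost disturbance decoupling [9,10], which asks for arbitrarily small gain, is incompatible with input delay.

In this paper we show that this conclusion is false for most nonlinear multi-input systems, and we identify exactly when it is true. A prerecorded input can make a nonlinear plant contract, and the contraction acts on disturbances without delay. Our main theorem shows that there is no other way to obtain arbitrarily small gain, and gives an algebraic test for when this way is available.

The mechanism has a long history. Open-loop stabilization is the subject of vibrational control [11]. The closest work is that of Lee, Burghi and Sepulchre [12], who design contraction-inducing inputs for several classes of systems; see [13] for an application to tracking. Realizing Lie brackets by fast inputs is classical [14,15]. Hogan [16] observed that co-contraction of antagonistic muscles provides impedance without reflex delay, and its damping effect is studied in [17]. Our contributions are the necessary and sufficient condition, the lower bounds for all causal controllers, and a sampled-data tracking theorem for uncertain limbs with arbitrary delay.

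Section 2 states the results. Section 3 contains general lemmas on the flows of the input fields. The main theorem is proved in Section 4 and the NMES theorem in Section 5. Section 6 concludes. The Appendix treats accuracy without a gain requirement.

*Notation.*

* $|\cdot|$ is the Euclidean or induced norm, $a\cdot b$ the inner product, and $\|\cdot\|$ the essential supremum in time. $B(p,\rho)$ is a closed ball.
* $DX$ is the Jacobian of $X$, and $\partial_v$ is the derivative along $v$. The *1-jet* of $X$ at $x$ is $(X(x),DX(x))$.
* A point $p$ is a *sink* of $X$ if $X(p)=0$ and $DX(p)$ is Hurwitz.
* In proofs, unnumbered positive constants $c,C$ may change from line to line.

## 2. The Models and Main Results

Consider

$$\dot x(t)=f(t,x(t))+\sum_{i=1}^m g_i(x(t))u_i(t-\tau)+d(t),\qquad x(t)\in\Omega. \tag{2.1}$$

The open connected set $\Omega\subseteq\mathbb R^n$ is the state constraint, and the $g_i$ are real analytic. The drift $f$ is measurable in $t$ and $C^1$ in $x$. It has a continuous *envelope* $\mu$, meaning that $|f|+|D_xf|\le\mu(x)$. A *reference* is a Lipschitz curve $x_d$ with values in a compact subset of $\Omega$.

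Let $L$ be the real Lie algebra generated by $g_1,\dots,g_m$, and let $L(x)=\{X(x):X\in L\}$. We assume:

**(H)** The dimension of $L(x)$ does not depend on $x$.

By analyticity, the dimension is always constant on an open dense subset of $\Omega$. The decisive condition is:

**(S)** Some field in $L$ has a sink in $\Omega$.

For lower bounds we give the controller as much information as causality allows. Fix $f$ and $x(0)$. A *controller* assigns to each disturbance $d$ a locally bounded measurable input on $[-\tau,\infty)$, whose restriction to $[-\tau,t]$ depends only on the restriction of $d$ to $[0,t]$. This covers deterministic feedback of every kind, including predictors that know $f$ exactly.

Let $x^d$ be the resulting solution. The *gain* of the controller is the infimum of the numbers $\gamma$ such that $\|x^d-x^0\|\le\gamma\|d\|$ whenever $\|d\|$ is sufficiently small.

**Theorem 2.1:** *Assume (H).*

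**(a)** *If (S) holds, every point of $\Omega$ is a sink of some field in $L$. Let $x_d$ be a reference. Let $Q\ni x_d(0)$ be a compact convex subset of the basin of attraction of such a sink at $x_d(0)$. For all $\tau,\bar d,\varepsilon,\lambda>0$ and every envelope $\mu$, there exist a bounded piecewise constant input $u$ and a constant $C$ with the following property.*

*For every $f$ with envelope $\mu$, all solutions $x,\tilde x$ starting in $Q$ with disturbances $\|d\|,\|\tilde d\|\le\bar d$ remain in a compact subset of $\Omega$, and for all $t\ge0$,*

$$|x(t)-x_d(t)|\le Ce^{-\lambda t}|x(0)-x_d(0)|+\varepsilon, \tag{2.2}$$

$$|x(t)-\tilde x(t)|\le Ce^{-\lambda t}|x(0)-\tilde x(0)|+\varepsilon\|d-\tilde d\|. \tag{2.3}$$

**(b)** *If (S) fails, every $p\in\Omega$ has a neighborhood $O$ and a constant $c>0$, depending only on $p$ and the $g_i$, with the following property. For every drift and every controller such that $x^0$ stays in $O$ during an interval of length $\ell\le\tau$,*

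$$\text{gain}\ \ge\ \frac{c\,\ell}{1+M\ell},\qquad M=\sup_O\mu<\infty. \tag{2.4}$$

Suppose, for instance, that arbitrarily small error and gain can be achieved at one set point, for one positive delay, with an exact model and full information. Then (S) holds. So the same can be achieved for every reference and every delay, with no measurements and only a bound on the drift.

**Proposition 2.2:** *Let $m\ge2$ and $p\in\Omega$. There is a nonzero polynomial in finitely many derivatives of $g_1,g_2$ at $p$ such that, whenever it does not vanish, (H) and (S) hold on a neighborhood of $p$.*

For example, take $g_1=(1,0)$ and $g_2=(x_1^2,e^{x_1x_2})$ on $\mathbb R^2$. The field $-[g_1,g_2]=-(2x_1,x_2e^{x_1x_2})$ has a globally attracting sink at $0$, so $Q$ may be any ball around $0$. Without delay this system is feedback equivalent to two integrators, for which (S) fails. Cancelling the nonlinearity of the actuators would therefore discard the property that overcomes the delay.

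One may also ask for accuracy alone, with no requirement on the gain. The criterion is then unchanged in dimensions one and two, but not in all dimensions.

**Theorem 2.3:** **(a)** *Let $n\le2$, and suppose that (H) holds and (S) fails. For each $p$ there are $O$ and $c>0$ such that the following holds, with $M$ as in (2.4). If a controller keeps $|x^d-p|\le\varepsilon$ on a given interval of length $\tau$ for all $\|d\|\le\bar d$, then*

$$\varepsilon\ge\frac{c\,\bar d\,\tau}{1+(M+\bar d)\tau}.$$

**(b)** *There are polynomial fields on $\mathbb R^6$ that satisfy (H), violate (S), and have the following property. For all $\tau,\bar d,\varepsilon,\mu$, some bounded input keeps all solutions starting near $0$ within $\varepsilon$ of $0$, for every $f$ with envelope $\mu$ and all $\|d\|\le\bar d$.*

We now turn to NMES. Here disturbances enter only the acceleration, so a separate statement is needed. The knee model of [1], with a disturbance added, is

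$$\ddot q=-\frac{dF}{dq}(q)-H(\dot q)+G(q,\dot q)v(t-\tau)+d(t),\qquad |q|<\pi/2. \tag{2.5}$$

We take $F,G\in C^2$, $H\in C^1$ and $G>0$. We compare it with a limb that has $n$ joints and $m$ muscles:

$$J(q)\ddot q=b(t)+\theta(t)\sum_{i=1}^m(1+\delta_i(t))\,\eta_i\big(q,R_i(q)\cdot\dot q\big)R_i(q)\,v_i(t-\tau). \tag{2.6}$$

The constraints are $q\in\mathcal Q=(-\pi/2,\pi/2)^n$ and $v_i\ge0$. The following quantities are unknown:

* the symmetric $C^1$ inertia $J$, with $J_0^{-1}I\le J\le J_0I$ and $|DJ|\le J_0$;
* the torque $b$, which collects gravity, Coriolis, elastic, viscous and external effects;
* the common fatigue factor $\theta(t)\ge\theta_0>0$ and the relative muscle errors $|\delta_i(t)|\le\delta$.

The moment arms $R_i$ and the force laws $\eta_i$ are known $C^1$ functions. We assume antagonism and a force–velocity law of Hill type:

**(M1)** For each $q$, the nonnegative combinations of the $R_i(q)$ fill $\mathbb R^n$.

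**(M2)** $\eta_i(q,s)>0$, $\partial\eta_i/\partial s<0$, and $\eta_i(q,s)\to0$ as $s\to+\infty$.

In Section 5 we verify two consequences. First, there are positive $C^1$ functions $\alpha_i$ with $\sum_i\alpha_i(q)R_i(q)=0$. Second, for $w\in(0,\infty)^m$ the equation

$$\mathcal T(q,\omega,w):=\sum_i w_i\,\eta_i(q,R_i(q)\cdot\omega)R_i(q)=0$$

has a unique solution $\omega=V(q,w)$, and $V$ is $C^1$. Setting $W_i(q,\omega)=\alpha_i(q)/\eta_i(q,R_i(q)\cdot\omega)$ gives $V(q,W(q,\omega))=\omega$.

Our predictor uses only the *reduced model*

$$\dot y=V(y,w(t)), \tag{2.7}$$

which contains none of the unknown quantities.

Let $q_d\in C^2$ take values in a compact subset of $\mathcal Q$, with $\dot q_d,\ddot q_d$ bounded. Positions are sampled at a diverging sequence of times that starts at $0$ and has gaps at most $r$. Set $t_0=0$, and let $t_{k+1}$ be the first sampling time not earlier than $s_k:=t_k+\tau$. Then $\tau\le t_{k+1}-t_k\le\tau+r$.

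The stimulation is $v(t)=\kappa w(t+\tau)$, where $\kappa>0$ is the level of co-contraction. On $[0,\tau)$, $w$ is a prescribed Lipschitz function with values in a compact subset of $(0,\infty)^m$. At time $t_k$ the controller does the following.

1. It solves (2.7) on $[t_k,s_k]$ with $y(t_k)=q(t_k)$, obtaining a point $P_k$ with $|P_k-y(s_k)|\le\delta$. This tolerance allows for numerical error and measurement noise.
2. For $t\in[s_k,s_{k+1})$ it sets, with $\tan$ acting componentwise,

$$z_k=\tan P_k-\tan q_d(s_k),\qquad \tan p_k(t)=\tan q_d(t)+e^{-(t-s_k)}z_k,\qquad w(t)=W(p_k(t),\dot p_k(t)). \tag{2.8}$$

The scheme is causal, because $w$ on $[t_k,s_k)$ was issued before $t_k$. The plan $p_k$ solves (2.7) exactly.

Let $Q$ be any compact set of initial positions from which (2.7) stays in $\mathcal Q$ on $[0,\tau]$. If the start-up command is $W(q_d,\dot q_d)$, a small closed neighborhood of $q_d(0)$ qualifies.

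**Theorem 2.4:** **(a)** *For the model (2.5) and the reference $q_d$ there is $c>0$ such that the following holds. If a controller keeps $|q-q_d|+|\dot q-\dot q_d|\le\varepsilon$ on a given interval of length $\tau$ for all $\|d\|\le\bar d$, then $\varepsilon\ge c\min\{1,\bar d\tau/(1+\tau)\}$.*

**(b)** *Assume (M1) and (M2). Fix any $\tau,r,\omega_0,J_0,\theta_0>0$, together with $q_d$, the start-up command and $Q$. There exist a compact set $\mathcal K\subset\mathcal Q\times\mathbb R^n$ and constants $C,\nu_0>0$ with the following property. Suppose that $|b(t)|\le\bar d$ whenever $(q,\dot q)\in\mathcal K$, and that*

$$\nu:=\delta+\frac{1+\bar d}{\kappa}\le\nu_0.$$

*Then, for every admissible sampling schedule, every closed-loop solution with $q(0)\in Q$ and $|\dot q(0)|\le\omega_0$ stays in $\mathcal K$ and satisfies*

$$|q(t)-q_d(t)|+|\dot q(t)-\dot q_d(t)|\le C(e^{-t}+\nu),\qquad t\ge0. \tag{2.9}$$

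Since $\mathcal K,C,\nu_0$ do not depend on $\bar d$, the errors in the passive dynamics may be arbitrarily large. The joint limits are respected without the barrier torque used in [1].

## 3. Flows Generated by the Input Vector Fields

A *maneuver* is a piecewise constant input on $[0,1]$ for the driftless system $\dot x=\sum_i u_ig_i(x)$. We denote its flow by $\Theta_s$, $s\in[0,1]$. The first lemma is a standard form of bracket approximation.

**Lemma 3.1:** *Let $X\in L$ have a flow $\varphi_t$ defined on a compact set $Q$ for $0\le t\le T$. For each $\epsilon>0$ there is a maneuver such that*

$$|\Theta_s-\varphi_{sT}|+|D\Theta_s-D\varphi_{sT}|\le\epsilon\quad\text{on }Q,\text{ for all }s\in[0,1].$$

**Proof:** Write $X=\sum_j a_jB_j$, where $B_j$ is a bracket of the $g_i$ of length $k_j\le k$. The corresponding iterated commutator of time-$\sigma$ flows equals $\mathrm{id}+\sigma^{k_j}B_j+O(\sigma^{k_j+1})$ in $C^1$ on compact sets [18]. Its inverse produces $-B_j$.

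Compose these maps, with $\sigma=(|a_j|\Delta)^{1/k_j}$ and the appropriate signs. The result is $S_\Delta=\mathrm{id}+\Delta X+O(\Delta^{1+1/k})$ in $C^1$, and all intermediate maps are $\mathrm{id}+O(\Delta^{1/k})$.

Thus $(x,\xi)\mapsto(S_\Delta(x),DS_\Delta(x)\xi)$ is a consistent one-step scheme for $\dot x=X(x)$, $\dot\xi=DX(x)\xi$. By the discrete Gronwall inequality, its error over $T/\Delta$ steps is $O(\Delta^{1/k})$. Take $T/\Delta$ to be a large integer and execute each step in time $\Delta/T$. ◁

Define the matrix Lie algebra

$$\mathfrak h(x)=\{DX(x):X\in L,\ X(x)=0\}.$$

The next lemma shows that, in a suitable moving frame, the inputs act on the linearization only through this algebra.

**Lemma 3.2:** *Suppose that $L(x)=\mathbb R^n$ on $\Omega$. Then all the algebras $\mathfrak h(x)$ are conjugate. Moreover, near each $p$ there is an analytic invertible matrix $E(x)$ such that*

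$$A_i(x):=E^{-1}\big(Dg_i\,E-\partial_{g_i}E\big)(x)\in\mathfrak h(p),\qquad i=1,\dots,m. \tag{3.1}$$

**Proof:** We apply Nagano's analyticity argument [19] to jets. Let $\mathcal J_x$ be the finite-dimensional space of 1-jets at $x$ of fields in $L$. Take $X,Y\in L$, and let $\varphi_t$ be the flow of $X$. The 1-jet at $x$ of the pull-back $\varphi_t^*Y$ is analytic in $t$. Its derivatives at $t=0$ are the 1-jets of the fields $\mathrm{ad}_X^kY$. Hence it lies in $\mathcal J_x$ for all $t$ for which it is defined.

The same applies to $-X$. So every finite composition $\varphi$ of flows of fields in $L$ carries $\mathcal J_x$ onto $\mathcal J_{\varphi(x)}$. In particular,

$$\mathfrak h(\varphi(x))=D\varphi(x)\,\mathfrak h(x)\,D\varphi(x)^{-1}. \tag{3.2}$$

By the Chow–Rashevskii theorem, such compositions connect any two points. This proves conjugacy.

Choose $Y_1,\dots,Y_n\in L$ independent at $p$, and put $\Psi_y=e^{y_1Y_1}\circ\dots\circ e^{y_nY_n}$. The map $y\mapsto x=\Psi_y(p)$ is a local diffeomorphism. Define $E(x)=D\Psi_y(p)$.

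For fixed $y$ we have $\partial\Psi_y/\partial y_k=Z_k\circ\Psi_y$, where $Z_k$ is the push-forward of $Y_k$ by the first $k-1$ factors. Therefore the 1-jet of $Z_k$ at $x$ lies in $\mathcal J_x$, and the vectors $Z_k(x)$ form a basis. Differentiating the same identity in space gives $\partial_{Z_k(x)}E=DZ_k(x)E(x)$.

Write $g_i(x)=\sum_k a_kZ_k(x)$ with constants $a_k$. The field $g_i-\sum_k a_kZ_k$ vanishes at $x$, and its 1-jet lies in $\mathcal J_x$. Its Jacobian at $x$ is $Dg_i-(\partial_{g_i}E)E^{-1}$, which therefore lies in $\mathfrak h(x)$. By (3.2), $\mathfrak h(x)=E\,\mathfrak h(p)E^{-1}$. ◁

**Lemma 3.3:** *Let $\mathfrak h$ be a Lie algebra of real matrices with no Hurwitz element. There is a basis in which $\mathfrak h$ is block upper triangular, and there are weights $c_j\ge0$, not all zero, such that*

$$\sum_j c_j\operatorname{tr}A_{jj}=0\qquad\text{for all }A\in\mathfrak h.$$

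*Consequently, every transition matrix $\Phi$ of $\dot\xi=A(t)\xi$ with $A(t)\in\mathfrak h$ satisfies*

$$\prod_j|\det\Phi_{jj}|^{c_j}=1\qquad\text{and}\qquad|\Phi|\ge1. \tag{3.3}$$

**Proof:** Choose a basis adapted to a maximal chain of invariant subspaces, so that the diagonal blocks are irreducible. The block diagonal parts of the elements of $\mathfrak h$ form a completely reducible Lie algebra. Such an algebra is the direct sum of its center and a semisimple ideal [20, Chapter III, Theorem 10].

Suppose that some $A\in\mathfrak h$ has $\operatorname{tr}A_{jj}<0$ for every $j$. Let $Z$ be the central component of its block diagonal part. The other component is a sum of commutators, so $\operatorname{tr}Z_{jj}=\operatorname{tr}A_{jj}<0$. By Schur's lemma, the minimal polynomial of $Z_{jj}$ is irreducible over $\mathbb R$. Its eigenvalues therefore share one real part, which is negative. Any element of $\mathfrak h$ with block diagonal part $Z$ is then Hurwitz, a contradiction.

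Hence the subspace $\{(\operatorname{tr}A_{jj})_j:A\in\mathfrak h\}$ misses the open negative orthant. A separating hyperplane gives the weights. Liouville's formula gives the product in (3.3). Some block thus has $|\det\Phi_{jj}|\ge1$, so $\Phi$ has spectral radius at least one. ◁

## 4. Proof of Theorem 2.1

We prove (a) in the first two steps and (b) in the last two.

**First Step: Sinks at every point.** Suppose that $\dim L(x)<n$. By (H) and the Frobenius theorem, near any $p$ there is a smooth function $I$ with $\nabla I(p)\ne0$ and $\partial_XI=0$ for all $X\in L$. If $X(p)=0$, differentiating this identity shows that $DX(p)$ is singular.

Therefore (S) implies $L(x)=\mathbb R^n$. By Lemma 3.2, every point is then a sink of some field in $L$.

The sinks can be chosen uniformly. Let $X$ have a sink at $p$, and let $Y_1,\dots,Y_n\in L$ be independent at $p$. For $p'$ near $p$, subtract from $X$ the constant combination of the $Y_k$ that equals $X$ at $p'$. Its coefficients tend to zero as $p'\to p$. So one quadratic Lyapunov function for $DX(p)$, centered at $p'$, works on a ball of fixed radius.

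Let $K\subset\Omega$ be a compact set containing the reference. By compactness there are $\rho_0>0$ and $C_0\ge1$ such that each $p\in K$ is a sink of a field in $L$ whose flow attracts $B(p,\rho_0)$ and satisfies $|\varphi_t(x)-p|\le C_0|x-p|$ there.

**Second Step: Construction of the input.** Choose $\rho\le\rho_0$ such that $3C_0\rho\le\varepsilon$. Let $\mathcal P\subset K$ be a finite $\rho/4$-net. On compact subsets of the basin of a sink $p$, we have $\varphi_t\to p$ and $D\varphi_t\to0$ uniformly. Lemma 3.1 therefore gives, for each $p\in\mathcal P$, a maneuver such that for all $x\in B(p,\rho)$ and $s\in[0,1]$,

$$|\Theta_s(x)-p|<2C_0\rho,\qquad|\Theta_1(x)-p|<\rho/4,\qquad|D\Theta_1(x)|<1/3. \tag{4.1}$$

It also gives an initial maneuver for $p_0=x_d(0)$. This one satisfies the last two inequalities on $Q$, and the first at $x=p_0$.

Let $N\subset\Omega$ be a compact neighborhood of all these trajectories. Let $M_1$ bound both $|f|$ and the Lipschitz constant of $f$ on $N$, for all $f$ with envelope $\mu$.

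Add to the driftless system a forcing $h\,b(s)$ with $\|b\|\le M_1+\bar d$. There are finitely many maneuvers. So for all small $h$, the inequalities (4.1) persist and the trajectories stay in the interior of $N$. The transition matrices of the variational equations are bounded by a constant $C_1\ge1$ independent of $h$.

Take $h$ also so small that $x_d$ moves by at most $\rho/4$ in time $h$. For $k\ge1$ pick $p_k\in\mathcal P$ within $\rho/4$ of $x_d(kh)$. Let $u^k$ be the maneuver for $p_k$, with $u^0$ the initial maneuver, and set

$$u(t-\tau)=h^{-1}u^k(t/h-k),\qquad t\in[kh,(k+1)h). \tag{4.2}$$

Consider first the system

$$\dot x=\sum_i g_i(x)u_i(t-\tau)+b(t),\qquad x(0)\in Q,\quad\|b\|\le M_1+\bar d. \tag{4.3}$$

Since $|p_{k+1}-p_k|\le3\rho/4$, induction gives $x(kh)\in B(p_k,\rho)$ for all $k\ge1$. Hence $x$ stays in the interior of $N$. If $x(0)=x_d(0)$, then

$$|x(t)-x_d(t)|\le2C_0\rho+\rho/2\le\varepsilon. \tag{4.4}$$

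Each complete maneuver contracts variations by a factor of three. So along every solution of (4.3), the variational equation satisfies $|\Phi(t,s)|\le Ce^{-(t-s)/h}$ with $C=9C_1^2$.

The admissible pairs $(x(0),b)$ form a convex set. Interpolate linearly between two pairs and integrate the derivative with respect to the interpolation parameter. This gives

$$|x(t)-\tilde x(t)|\le Ce^{-t/h}|x(0)-\tilde x(0)|+C\int_0^te^{-(t-s)/h}|b(s)-\tilde b(s)|\,ds.$$

While it is in $N$, a solution of (2.1) solves (4.3) with $b=f+d$. It therefore never leaves $N$. Since $|b-\tilde b|\le M_1|x-\tilde x|+|d-\tilde d|$, Gronwall's inequality yields

$$|x(t)-\tilde x(t)|\le Ce^{-at}|x(0)-\tilde x(0)|+\frac Ca\|d-\tilde d\|,\qquad a=\frac1h-CM_1.$$

For small $h$ this is (2.3). Taking $\tilde x(0)=x_d(0)$ and $\tilde d=d$, and using (4.4), gives (2.2).

**Third Step: The lower bound when $\dim L(x)<n$.** Let $[t_0,t_1]$ be the interval in (b). We use only disturbances that vanish before $t_0$. Because $\ell\le\tau$, the same input acts on $[t_0,t_1]$ for all of them.

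Take $I$ from the first step, normalized so that $n_0=\nabla I(p)$ is a unit vector. Let $O$ be a small open ball on which $\nabla I\cdot n_0\ge1/2$. Apply $d=\sigma n_0$ on $[t_0,t_1]$, with $\sigma>0$. The input does not appear in the derivative of $I(x^d)-I(x^0)$. As long as both solutions stay in $O$, integration gives

$$\frac{\sigma\ell}{2}\le C(1+M\ell)\sup_{[t_0,t_1]}|x^d-x^0|. \tag{4.5}$$

Taking $\sigma$ small proves (2.4).

**Fourth Step: The lower bound when $L(x)=\mathbb R^n$.** Let $O$ be an open ball around $p$ whose closure lies in the domain of $E$. Write the variation along $x^0$ as $E(x^0)\xi$. By (3.1),

$$\dot\xi=(A(t)+B(t))\xi+E^{-1}d,\qquad\xi(t_0)=0, \tag{4.6}$$

where

$$A=\sum_i u_i(t-\tau)A_i(x^0)\in\mathfrak h(p),\qquad B=E^{-1}(D_xf\,E-\partial_fE),\qquad|B|\le CM.$$

The size of $A$ is unrestricted, but Lemma 3.3 gives $|\Phi(t_1,s)|\ge1$ for its transition matrix. Hence some entry satisfies $\int_{t_0}^{t_1}|\Phi_{ij}(t_1,s)|\,ds\ge\ell/n^2$.

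Let $\beta(s)$ be $\operatorname{sign}\Phi_{ij}(t_1,s)$ times the $j$-th unit vector, and solve $\dot\xi=A\xi+\beta$ with $\xi(t_0)=0$. Then $S:=\sup_{[t_0,t_1]}|\xi|\ge\ell/n^2$. This $\xi$ solves (4.6) for the disturbance $d=E(\beta-B\xi)$, extended by zero outside $[t_0,t_1]$. It satisfies $\|d\|\le C(1+MS)$.

Apply $\sigma d$ and let $\sigma\to0$. The acting input does not depend on $\sigma$, so $(x^{\sigma d}-x^0)/\sigma\to E\xi$ on $[t_0,t_1]$. If the gain is $\gamma$, then $S\le C\gamma(1+MS)$. Since $S/(1+MS)$ increases with $S$, (2.4) follows. The proof is complete. ◁

**Proof of Proposition 2.2:** Take the determinant of the 1-jets at $p$ of the fields $\mathrm{ad}_{g_1}^{2l}g_2$, for $0\le l<n^2+n$. If it is nonzero, $L$ realizes every 1-jet at $p$. Then $L(x)=\mathbb R^n$ near $p$, and $p$ is a sink of some field in $L$.

To see that this polynomial is nonzero, let $p=0$ and let $Z_l$ run through the fields $\partial_j$ and $x_i\partial_j$. Take $g_1=\partial_1$ and $g_2=\sum_l x_1^{2l}Z_l$. The 1-jet at $0$ of $\mathrm{ad}_{g_1}^{2l}g_2=\partial_1^{2l}g_2$ is a nonzero multiple of that of $Z_l$. ◁

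## 5. Proof of Theorem 2.4

**Part (a).** Put $\Pi(q,\omega)=\int_0^\omega ds/G(q,s)$. Along (2.5),

$$\frac{d}{dt}\Pi=v(t-\tau)+\Gamma(q,\dot q)+\frac dG,\qquad\Gamma=\dot q\,\frac{\partial\Pi}{\partial q}-\frac{dF/dq+H}{G}.$$

If $\varepsilon$ is below a fixed constant, the solutions lie in a fixed compact rectangle, on which $\Pi$ and $\Gamma$ are Lipschitz. Compare $d=0$ with the disturbance that equals $\bar d$ on the given interval and vanishes elsewhere. The acting inputs agree on that interval. Subtracting and integrating gives $\bar d\tau/\max G\le C(1+\tau)\varepsilon$.

**Part (b).** We proceed in four steps. All constants are independent of $\bar d,\delta,\kappa$ and the sampling schedule.

**First Step: The reduced model.** By (M1), at each $q$ there is a relation $\sum_i\alpha_iR_i(q)=0$ with all $\alpha_i>0$. The matrix with columns $R_i$ has rank $n$. Orthogonal projection onto its kernel therefore extends the relation to nearby points in a $C^1$ way, and a partition of unity gives the functions $\alpha_i(q)$.

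By (M1) and (M2), the matrix $\partial\mathcal T/\partial\omega=\sum_i w_i(\partial\eta_i/\partial s)R_iR_i^{\top}$ is negative definite. Also $\omega\cdot\mathcal T<0$ for large $|\omega|$. Indeed, some $i$ has $R_i\cdot\omega\le-c|\omega|$ and contributes at most a negative multiple of $|\omega|$, while the positive terms are $o(|\omega|)$. Thus $\mathcal T$ has exactly one zero $V$, which is $C^1$ by the implicit function theorem.

Let $\mathcal Q_0$ be the compact set swept by the reduced solutions from $Q$ on $[0,\tau]$. Put

$$Z=1+\max_{y\in\mathcal Q_0}|\tan y|+\|\tan q_d\|.$$

Choose a compact cube $\mathcal Q_1\subset\mathcal Q$ that contains a fixed neighborhood of $\mathcal Q_0$ and of all plans (2.8) with $|z_k|\le Z$. For these plans and for the start-up command, $w$ lies in a compact set $\mathcal W\subset(0,\infty)^m$, and $|\dot w|\le C$ between updates. Define

$$V_0=\max_{\mathcal Q_1\times\mathcal W}|V|,\qquad E_0=\omega_0+2V_0+1,\qquad\mathcal K=\mathcal Q_1\times B(0,V_0+J_0E_0+1).$$

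**Second Step: Estimates between updates.** Let $[s,s')$ be $[0,\tau)$, or an interval $[s_k,s_{k+1})$ with $|z_k|\le Z$. Put $e=\dot q-V(q,w)$, and suppose that $|e(s)|\le E_0$. While the state is in $\mathcal K$, we have $e\cdot\mathcal T(q,\dot q,w)\le-c|e|^2$. Hence (2.6) gives

$$\frac12\frac d{dt}(e\cdot Je)\le-c\kappa\theta|e|^2+C(1+\bar d+\kappa\theta\delta)|e|.$$

So $U=(e\cdot Je)^{1/2}$ satisfies $\dot U\le-c\kappa\theta(U-C\nu)$ wherever $U>0$. Since $\theta\ge\theta_0$,

$$|e(t)|\le J_0\exp(-c\kappa(t-s))\,|e(s)|+C\nu. \tag{5.1}$$

For small $\nu_0$, the velocity therefore cannot reach the boundary of $\mathcal K$. Since $1/\kappa\le\nu$ and $\tau\le s'-s\le\tau+r$, we also have

$$\int_s^t|e|\le C\nu\quad(t\le s'),\qquad|e(s'-)|\le C\nu. \tag{5.2}$$

Now let $y$ solve (2.7) on $[t_*,t]\subset[s,s']$. Because $\dot q=V(q,w)+e$, Gronwall's inequality gives

$$|q(t)-y(t)|\le C_1\big(|q(t_*)-y(t_*)|+\nu\big), \tag{5.3}$$

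as long as $q$ and $y$ stay in $\mathcal Q_1$.

**Third Step: Induction over the updates.** We claim that, for small $\nu_0$, the solution stays in $\mathcal K$ up to time $s_k$, and

$$|q(s_k)-P_k|\le(C_1+1)\nu,\qquad|z_k|\le Z,\qquad|e(s_k-)|\le1. \tag{5.4}$$

For $k=0$, apply (5.3) to the reduced solution from $q(0)$. It lies in $\mathcal Q_0$, so $q$ cannot reach the boundary of $\mathcal Q_1$. Then (5.4) follows from (5.2), (5.3) and $\delta\le\nu$.

Assume (5.4). Then $|e(s_k)|\le1+2V_0\le E_0$. Applying (5.3) with $y=p_k$ gives

$$|q-p_k|\le C\nu\quad\text{on }[s_k,s_{k+1}]. \tag{5.5}$$

So the solution again stays in $\mathcal K$, and (5.2) gives $|e(s_{k+1}-)|\le1$.

Next, $[t_{k+1},s_{k+1}]\subset[s_k,s_{k+1}]$. Apply (5.3) to the reduced solution starting at $q(t_{k+1})$. It stays within $C_1\nu$ of $q$, and hence inside $\mathcal Q_1$. The predictor is thus well defined, and $|q(s_{k+1})-P_{k+1}|\le(C_1+1)\nu$. Together with (5.5), this yields

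$$\big|z_{k+1}-\exp(-(s_{k+1}-s_k))\,z_k\big|\le C\nu. \tag{5.6}$$

Therefore $|z_{k+1}|\le Z\exp(-\tau)+C\nu\le Z$. The required smallness of $\nu_0$ does not depend on $k$, so the induction is complete.

**Fourth Step: The error bound.** Summing (5.6) gives $|z_k|\le Z\exp(\tau-s_k)+C\nu$. By (2.8), $(p_k,\dot p_k)$ is then within $C(\exp(-t)+\nu)$ of $(q_d,\dot q_d)$.

By (5.6), the jump of $w$ at each $s_k$ with $k\ge1$ is at most $C\nu$. So (5.1) and (5.2) give $|e(t)|\le C\nu$ for all $t\ge s_1$. By (5.5),

$$|\dot q-\dot p_k|=|e+V(q,w)-V(p_k,w)|\le C\nu.$$

This proves (2.9) for $t\ge s_1$. For $t\le s_1\le2\tau+r$, it follows from the compactness of $\mathcal K$. The proof is complete. ◁

## 6. Concluding Remarks

Whether input delay limits disturbance attenuation in (2.1) is decided by the input vector fields alone.

* If their Lie algebra contains a field with a sink, any accuracy, gain and convergence rate can be achieved for any delay, within the state constraint.
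* If it does not, no predictor or other causal controller can beat the bound (2.4).
* For the knee model of [1], persistent time-varying modelling errors impose an error floor on every controller. Stimulating antagonistic muscles removes this floor and leaves only a first-order model to be predicted.

The input (4.2) depends on $\tau$ only through a time shift, so for a set point the delay need not be known. Because the inequalities (4.1) are strict, the design also tolerates $C^1$-small errors in the $g_i$, with a margin independent of $\tau$.

These results have a price. High accuracy requires large inputs, which in general oscillate rapidly. The limb controller does not need rapid oscillation, but strong co-contraction causes fatigue, and (2.6) omits activation dynamics and tendon elasticity. The positive results are regional unless the relevant basin is global. The best accuracy attainable under a given input bound remains to be determined.

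## Appendix

**Proof of Theorem 2.3(a):** We may assume that $\varepsilon$ and $M\varepsilon/\bar d$ are below a small constant, since otherwise the bound is immediate. If $\dim L(x)<n$, use (4.5) with $\sigma=\bar d$. So assume that $L(x)=\mathbb R^n$. We use a weighted version of Knothe's proof of the Brunn–Minkowski inequality [21].

*Triangular coordinates.* Apply Lemma 3.3 to $\mathfrak h(p)$. If there are two blocks, $E(x)$ carries the invariant line to a line field, which we straighten by a change of coordinates. This is the only use of $n\le2$. Center the coordinates at $p$. Then $E$ is block upper triangular, and by (3.1) so is every $Dg_i$. The driftless flows $\varphi$ are therefore triangular maps.

Give each coordinate the weight of its block, normalized so that the coordinate weights sum to one. Put $\psi=\sum_j c_j\log|\det E_{jj}|$. Since $D\varphi=E(\varphi(x))\,\Phi\,E(x)^{-1}$, (3.3) gives

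$$\sum_j c_j\log|\det(D\varphi)_{jj}|=\psi(\varphi(x))-\psi(x). \tag{A.1}$$

*Freezing the drift.* Let the interval be $[t_0,t_0+\tau]$, and use disturbances that vanish before $t_0$. The acting input is then fixed. Consider

$$\dot x=f(t,0)+\sum_i g_i(x)u_i(t-\tau)+b(t),\qquad x(t_0)=x^0(t_0),\quad b(t)\in[0,d_1]^n, \tag{A.2}$$

where $d_1=c\bar d$ with $c$ small. While $|x|=O(\varepsilon)$, this is (2.1) with a disturbance of size at most $C(M\varepsilon+d_1)\le\bar d$. By the hypothesis and a first-exit argument, all solutions of (A.2) satisfy $|x|\le C\varepsilon$.

*A weighted entropy.* For a random vector $X$ with bounded density and bounded support, let $h_i$ be the differential entropy of $X_i$ conditional on the later coordinates. Using the coordinate weights, define

$$\mathcal H=\sum_i c_ih_i,\qquad\mathcal N=\exp\big(\mathcal H-\mathbb E\,\psi(X)\big).$$

By (A.1) and the change of variables formula, driftless flows preserve $\mathcal N$.

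Let $\varrho_i$ and $F_i$ be the conditional density and conditional distribution function of $X_i$. For $a>0$, the triangular map $X_i\mapsto X_i+aF_i$ is injective and does not increase the maximum of the density. By Jensen's inequality for the convex function $s\mapsto\log(1+ae^s)$, it increases $h_i$ by

$$\mathbb E\log(1+a\varrho_i)\ge\log(1+ae^{-h_i}).$$

So each $e^{h_i}$ grows by at least $a$. Weighted geometric means are superadditive, so $e^{\mathcal H}$ also grows by at least $a$.

*Growth of the reachable set.* Divide the interval into steps of length $\Delta$. Start with $X$ uniform on a cube of side $\Delta$ around $x^0(t_0)$. In each step, apply the driftless flow, then translation by $\int f(t,0)\,dt$, and then the triangular map with $a=d_1\Delta$.

Each sample path is a splitting scheme for (A.2) with an admissible $b$. The input is fixed and bounded, so these schemes converge uniformly as $\Delta\to0$. For small $\Delta$, all paths thus stay in $|x|\le C\varepsilon$, which implies $\mathcal N\le C\varepsilon$.

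The last two operations in a step change $\mathbb E\psi$ by at most $C(M+\bar d)\Delta$, and $\psi$ is bounded. Hence

$$\mathcal N_{l+1}\ge e^{-C(M+\bar d)\Delta}\big(\mathcal N_l+c\bar d\Delta\big).$$

Summing and letting $\Delta\to0$ gives

$$C\varepsilon\ge c\bar d\int_0^\tau e^{-C(M+\bar d)s}\,ds.$$

The inequality $1-e^{-s}\ge s/(1+s)$ completes the proof. ◁

**Proof of Theorem 2.3(b):** *The fields.* Use coordinates $(w,z,\zeta,\beta)\in\mathbb R^2\times\mathbb R\times\mathbb R^2\times\mathbb R$. They describe a point $(w,z)\in\mathbb R^3$, the plane $dz=\zeta\cdot dw$ at that point, and the area form $\beta\,dw_1\wedge dw_2$ on that plane.

Put $\nabla_j=\partial_{w_j}+\zeta_j\partial_z$. A field $Y=(a_1,a_2,a_3)$ on $\mathbb R^3$ transports these objects by the lifted field

$$\dot w_j=a_j,\quad\dot z=a_3,\quad\dot\zeta_j=\nabla_ja_3-\sum_{k=1}^2\zeta_k\nabla_ja_k,\quad\dot\beta=-\beta(\nabla_1a_1+\nabla_2a_2).$$

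Lifting preserves brackets. Let the $g_i$ consist of $\partial_\beta$ and the lifts of the monomial fields of degree at most five.

Write $y=(w,z)$. We have $[y_i^2\partial_i,y^\alpha\partial_j]=(\alpha_i-2\delta_{ij})y_iy^\alpha\partial_j$. Every monomial field of degree at least six arises in this way with a nonzero coefficient. By induction, $L$ contains the lifts of all polynomial fields.

Every element of $L$ is such a lift plus a field $k(w,z,\zeta)\partial_\beta$. Also $L(x)=\mathbb R^6$ everywhere, so (H) holds.

Suppose that an element of $L$ vanishes at $0$. Then $\partial_wa_3(0)=0$. Its Jacobian is block triangular, and its spectrum contains both the spectrum of $A=\partial_w(a_1,a_2)(0)$ and the number $-\operatorname{tr}A$. It cannot be Hurwitz. By Lemma 3.2, (S) fails.

*A trapping region.* We stretch a sheet and wind it into a spiral ramp. Consider maps

$$\varphi(w,z)=(F(w),\ b_1w_2+b_2z),\qquad\det DF>0,\quad b_2>0.$$

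Their lifts act by $\zeta\mapsto DF^{-\top}((0,b_1)+b_2\zeta)$ and $\beta\mapsto\beta/\det DF$. Take

$$F(w)=\frac{2+w_1}{8}\,(\cos128w_2,\ \sin128w_2).$$

On $[-1,1]^2$ we have $|F|\le3/8$ and $\det DF\ge2$. For small $b_1,b_2$, the lift therefore maps $[-1,1]^6$ into its interior.

Join the identity to $DF(0)$ through positive diagonal matrices. Then join $DF(0)$ to $F$ by $F_s(w)=(F(sw)-F(0))/s+sF(0)$. All these maps are immersions of $[-3/2,3/2]^2$, and each is injective on every line $w_2=\text{const}$. By compactness there is $\sigma>0$ such that distinct points with the same image differ by at least $\sigma$ in $w_2$.

Choose $b_1>0$ and $0<b_2<b_1\sigma/3$, both small. First deform the last component of the identity linearly to $b_1w_2+b_2z$, and then deform the first two components as above. This is an isotopy of embeddings of $[-3/2,3/2]^3$ from the identity to $\varphi$. Its lift keeps $[-1,1]^6$ in a bounded set.

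Conjugate the isotopy by $(w,z)\mapsto(\rho w,\rho^2z)$. The lifted end map sends the box

$$|w_j|\le\rho,\quad|z|\le\rho^2,\quad|\zeta_j|\le\rho,\quad|\beta|\le\rho$$

into its interior, and the lifted isotopy keeps this box within $O(\rho)$ of the origin.

Extend the velocity field of the isotopy to $\mathbb R^3$. Approximate it, in $L^1$ in time and $C^2$ on compact sets, by polynomial fields that are piecewise constant in time. Their lifts lie in $L$, so Lemma 3.1 gives a maneuver with the same two properties.

Repeat this maneuver with a small period $h$. As in the second step of Section 4, both properties persist for all admissible $f$ and $d$. All solutions from the box thus stay within $O(\rho)$ of the origin, and $\rho$ is arbitrary. ◁
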